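\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem,hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\1}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\wL}{\widetilde\Lambda}

\title[Gowers uniformity in short intervals: a short proof]
{A short proof of quantitative Gowers uniformity\\
of the primes in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

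\begin{document}
\begin{abstract}
We give a simpler proof of Ter\"av\"ainen's quasipolynomial bound for the Gowers norms of the von Mangoldt function minus its Siegel model on intervals $(X,X+H]$ with $H\geq X^{5/8+\eps}$. One lemma about leading coefficients replaces three concatenation arguments, no factorisation theorem for polynomial sequences is used, and a large value bound for a single Dirichlet polynomial replaces the Baker--Harman--Pintz estimate. Inserting the theorem of Guth and Maynard at one point extends the result to $H\geq X^{3/5+\eps}$.
\end{abstract}
\maketitle

\section{Statement of the result}

This paper gives a simpler proof of a recent theorem of Ter\"av\"ainen~\cite{Ter}, which compares the von Mangoldt function $\Lambda$ with a model function in short intervals. We begin with the models. For $w\geq2$, the \emph{Cram\'er model} is
\[
 \Lambda_w(n)=\frac{\cP(w)}{\varphi(\cP(w))}\1_{(n,\cP(w))=1},\qquad \cP(w)=\prod_{p\leq w}p.
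\]
Fix a small absolute constant $c_0>0$. An \emph{exceptional pair of level $w$} is a pair $(\beta,\chi)$ in which $\chi$ is a real primitive character of conductor $q\leq w$ and $\beta\geq1-c_0/\log w$ is a real zero of $L(s,\chi)$. By the Landau--Page theorem \cite[Corollary 11.10]{MV}, such a pair is unique if it exists, and the zero is simple. The \emph{Siegel model} is
\[
 \wL_w(n)=\Lambda_w(n)\bigl(1-\chi(n)n^{\beta-1}\bigr),
\]
with the term involving $\chi$ omitted if there is no exceptional pair. For a real function $f$ and a finite interval $J\subset\Z$, the Gowers norm is given by
\[
 \|f\|_{U^k(J)}^{2^k}=\E_{n,\mathbf h}\prod_{\omega\in\{0,1\}^k}f(n+\omega\cdot\mathbf h).
\]
The average is over the \emph{cubes} in $J$, meaning those $(n,\mathbf h)\in\Z^{k+1}$ for which every $n+\omega\cdot\mathbf h$ lies in $J$.

On long intervals, the Gowers uniformity of the primes is due to Green, Tao and Ziegler \cite{GT-linear,GT-Mobius,GTZ}. Tao and Ter\"av\"ainen~\cite{TT} made it quantitative, and Leng~\cite{Leng} obtained quasipolynomial bounds using the inverse theorem of Leng, Sah and Sawhney~\cite{LSS}. On short intervals, Matom\"aki, Shao, Tao and Ter\"av\"ainen~\cite{MSTT} proved a qualitative result for lengths $X^{5/8+\eps}$. The following quantitative form is \cite[Theorem 1.1]{Ter}, and the proof given there is the only earlier one that we know.

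\begin{theorem}[Ter\"av\"ainen]\label{thm:main}
Let $k\geq2$ be an integer, $\eps>0$ and $a_k=2^{-k-2}$. For some $c=c(k,\eps)>0$, the bound
\begin{equation}\label{eq:main}
 \|\Lambda-\wL_w\|_{U^k(X,X+H]}\ll_{k,\eps}w^{-a_k}+\exp\bigl(-(\log X)^c\bigr)
\end{equation}
holds whenever $2\leq X^{5/8+\eps}\leq H\leq X$ and $2\leq w\leq\exp((\log X)^{1/10})$.
\end{theorem}

\subsection{Applications and extensions}
Theorem~\ref{thm:main} is an input to the work of Richter and Ter\"av\"ainen~\cite{RT} on sum-product patterns in the shifted primes. In the qualitative setting, Matom\"aki, Pandey, Pliego, Ter\"av\"ainen and Wang~\cite{MPPTW} have lowered $5/8$ to $3/5$ by means of the large value estimate of Guth and Maynard~\cite{GM} and a refinement of it. Our proof uses the value $5/8$ only in Lemma~\ref{lem:large-values}. Inserting the Guth--Maynard estimate there gives the following statement, which appears to be new.

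\begin{theorem}\label{thm:35}
Theorem~\ref{thm:main} remains true with $3/5$ in place of $5/8$.
\end{theorem}

The proof of Theorem~\ref{thm:main} does not use \cite{GM}.

\subsection{Outline of the proof}
As in \cite{Ter}, the two deep inputs are the inverse theorem of \cite{LSS} and the equidistribution theorem of \cite{Leng}. If \eqref{eq:main} fails, the first gives a correlation with a nilsequence $F(g(n)\Gamma)$, which we may take to have a vertical frequency $\xi$. We call this nilsequence \emph{reducible} if there are horizontal characters $\eta_j$ such that the polynomials $\eta_j\circ g$ are major arc and $\xi$ vanishes on the top commutators of their common kernel. Using the division into Type I, Type $I_2$ and Type II sums from \cite{MSTT}, we show that only reducible nilsequences can correlate with $\Lambda$ or its model. Reducibility lets us lower the step, as in Leng's strategy. We arrive at a major arc polynomial phase, which a zero density estimate rules out.

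The main simplifications are as follows.

\emph{(1) A single concatenation lemma.} Suppose that a real polynomial is smooth modulo $1$ along some polynomial paths through an interval. If the leading coefficients of the paths take many values, then the polynomial is major arc on the interval (Lemma~\ref{lem:paths}). This replaces \cite[Lemmas 4.2, 4.4 and 5.1]{Ter}. In the Type $I_2$ case we use all the paths $a(m+tq)(n-tb)$ at once and retain only the product $aqb$. This removes the two-variable Vinogradov lemma, the second concatenation in $a$, and the separate treatment of a short variable.

\emph{(2) No factorisation theory.} The proof in \cite{Ter} passes repeatedly between characters and factorisations of $g$. We keep only the characters, and lower the step at the end by an explicit formula (Lemma~\ref{lem:descent}). Rational sequences, their periods, conjugated lattices and the reduction to a one-dimensional vertical group do not appear. Cutoffs to progressions are absorbed into the nilsequence, so maximal sums are not needed either.

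\emph{(3) One Dirichlet polynomial at a time.} Abelian Type II sums lead to twists by $n^{iT}$. These are treated in \cite{Ter} by a combinatorial grouping into three factors and a Baker--Harman--Pintz estimate \cite[Lemmas 2.20 and 3.5]{MSTT}. We observe that each factor by itself obeys a large value bound with exponent $8/3$ (Lemma~\ref{lem:large-values}), and no grouping is required.

We use no result of \cite{Ter}, and none of the Type I, Type $I_2$, Type II or major arc estimates of \cite{MSTT}. We do reuse several ideas, with full proofs. The four-variable argument and the commutator identity in Proposition~\ref{prop:II}(i) are Ter\"av\"ainen's \cite[Section 5]{Ter}. Cutting a neighbourhood of a hyperbola into progressions comes from \cite[Section 8]{MSTT}. Applying Vinogradov's lemma one coefficient at a time is standard; compare \cite[Corollary 2.4]{MSTT} and \cite[Lemma 4.4]{Ter}. Proposition~\ref{prop:II}(ii) is essentially due to Matom\"aki and Shao~\cite{MS}, and the comparison of models follows \cite{TT,Ter}. Our treatment of Dirichlet polynomials is in the spirit of \cite{HB} and is related to \cite[Section 3]{MPPTW}. The splitting in Lemma~\ref{lem:descent} resembles one in \cite[Section 2]{LSS2}, where the idea is attributed to Green and Tao.

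\section{Notation}

We write $\e(t)=e^{2\pi it}$, $[N]=\{1,\ldots,N\}$, $\|t\|$ for the distance from $t$ to $\Z$, and $\tau$ for the divisor function. We set $\theta=5/8$, but outside Lemma~\ref{lem:large-values} we use only that $3/5<\theta\leq5/8$. Decreasing $\eps$ strengthens the theorem, so we assume $\eps<(5\theta-3)/10$. Implied constants may depend on $k,\theta,\eps$, and $X$ is large in terms of these. Put
\[
 \cL=\log X,\qquad z=\exp(\cL^{1/10}).
\]
Throughout, $I$ is a set of consecutive integers in $(X,2X]$ of the form
\begin{equation}\label{eq:I}
 I=(x,x+Y],\qquad x,Y\in\Z,\qquad Y\asymp X^{\theta+\eps},
\end{equation}
and $U=X/Y\asymp X^{1-\theta-\eps}$.

\emph{Controlled quantities.} Given a parameter $\ell\geq\log\cL$, we write $A\lesssim B$ if $|A|\leq\exp(\ell^{O(1)})B$, and call $A$ \emph{controlled} if $A\lesssim1$. Such bounds are always uniform over the families considered. Powers $\cL^{O(1)}$ are controlled, and so is a product of $\ell^{O(1)}$ controlled quantities. The argument has boundedly many steps, so all the exponents of $\ell$ that occur are at most some $C_0=C_0(k,\theta,\eps)\geq2$. We assume that
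\begin{equation}\label{eq:ell}
 \ell\geq\log\cL,\qquad \exp(\ell^{C_0})\leq z.
\end{equation}
Thus every controlled quantity that we meet is at most $z=X^{o(1)}$. The letter $\rho$ denotes $\exp(-\ell^C)$, with the constant $C$ chosen afresh in each proof so that errors $\lesssim\rho Y$ are negligible. The bounds implied in these errors never depend on $\rho$.

We say that $f$ \emph{correlates} with $\psi$ if $|\sum_{n\in I}f(n)\psi(n)|\gtrsim Y$. Shiu's theorem~\cite{Shiu}, with the usual moment bounds for $\tau$, gives
\begin{equation}\label{eq:shiu}
 \sum_{y<n\leq y+h}\tau(n)^{O(1)}\lesssim h\qquad\text{for }y\geq0,\quad y^{1/2}\leq h\leq X^{O(1)}.
\end{equation}

\emph{Smooth and major polynomials.} All polynomials have bounded degree and a bounded number of variables. A real polynomial $P$ is \emph{smooth} on a box $\prod_i(x_i,x_i+N_i]$ if $P=P_0+P_1$, where $P_0$ has integer coefficients and $P_1\lesssim1$ at all real points of the box. By equivalence of norms, $\partial^{\mathbf j}P_1\lesssim\prod_iN_i^{-j_i}$ there. We call $P$ \emph{major} on the box if $rP$ is smooth for a controlled integer $r\geq1$. Constants are smooth.

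We use Vinogradov's lemma \cite[Lemma 4.5]{GT-nil} only for monomials. It is trivial when $j=0$ or $N\lesssim1$.

\begin{lemma}[Vinogradov]\label{lem:vin}
Let $j\geq0$ be a bounded integer, $N>0$ and $0<\kappa\lesssim X^{-\eps}$. If $\|\alpha n^j\|\leq\kappa$ for $\gtrsim N$ nonzero integers $n\lesssim N$, then $\|r\alpha\|\lesssim\kappa N^{-j}$ for a controlled integer $r\geq1$.
\end{lemma}

\section{Quantitative nilsequence inputs}

\subsection{Conventions}
Filtered nilmanifolds $G/\Gamma$, Mal'cev coordinates, complexity, the right-invariant metric $d_G$, Lipschitz norms and sizes of characters are as in \cite[Section 2]{Leng}. We denote the lower central series by $G^{(i)}$, and iterated commutators by $[h_1,\ldots,h_s]=[[h_1,\ldots,h_{s-1}],h_s]$, with $[h_1]=h_1$.

A nilmanifold is \emph{controlled} if it has degree $O(1)$, dimension at most $\ell^{O(1)}$ and controlled complexity. An element of $G$ is controlled if its Mal'cev coordinates are. A horizontal character is a continuous homomorphism $\eta\colon G\to\R$ with $\eta(\Gamma)\subset\Z$. It is an integer linear form in the Mal'cev coordinates. A \emph{list} will mean a collection of at most $\ell^{O(1)}$ horizontal characters with controlled coefficients. The number of lists obeying given bounds is controlled.

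We call $g\colon\Z^t\to G$ \emph{polynomial} if $\log g$ is an ordinary polynomial of degree $d=O(1)$ with values in the Lie algebra. This property is preserved by polynomial substitutions and, by the Baker--Campbell--Hausdorff formula, by products. It agrees with the usual notion up to a harmless change of filtration. Indeed, the polynomial sequences for a filtration $(G_i)$ are the maps $\exp(\sum_{\mathbf j}\mathbf n^{\mathbf j}Z_{\mathbf j})$ with $Z_{\mathbf j}\in\log G_{|\mathbf j|}$, by \cite[Lemma B.9]{GTZ} and the same formula. So they are polynomial in our sense. Conversely, our $g$ is polynomial for the filtration $(G_{\lceil i/d\rceil})_{i\geq0}$, which has bounded degree and the same Mal'cev basis.

\begin{definition}[Nilsequences and nilcharacters]
A \emph{nilsequence} is a function $\psi(\mathbf n)=F(g(\mathbf n)\Gamma)$, where $G/\Gamma$ and the Lipschitz norm of $F$ are controlled and $g$ is polynomial. Its step is the step $s$ of $G$. It is a \emph{nilcharacter of frequency $\xi$} if $F(hy)=\e(\xi(h))F(y)$ for all $h\in G^{(s)}$, where $\xi\colon G^{(s)}\to\R$ is a continuous homomorphism of controlled size that is integral on $\Gamma\cap G^{(s)}$. A list $(\eta_j)$ \emph{kills} $\xi$ if
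\[
 \xi([h_1,\ldots,h_s])=0\qquad\text{for all }h_1,\ldots,h_s\in\bigcap_j\ker\eta_j.
\]
\end{definition}

\begin{definition}[Reducibility]
A nilcharacter on $\Z$ is \emph{reducible} if its frequency is killed by a list $(\eta_j)$ for which every $\eta_j\circ g$ is major on $I$.
\end{definition}

If $\xi=0$ the empty list will do, so in proving reducibility we always assume $\xi\neq0$. A nilcharacter of step at most one is a controlled multiple of a polynomial phase $\e(P)$. We always discard the multiple and realise $\e(P)$ on $\R/\Z$, with $\xi$ the identity. Thus $\e(P)$ is reducible exactly when $P$ is major on $I$.

\subsection{Quoted results}
In this language, \cite[Theorem 1.2]{LSS} and \cite[Theorem 4]{Leng} read as follows.

\begin{theorem}[Leng--Sah--Sawhney]\label{thm:LSS}
If $f\lesssim1$ on an interval $J$ and $\|f\|_{U^k(J)}\gtrsim1$, then $|\E_{n\in J}f(n)\psi(n)|\gtrsim1$ for a nilsequence $\psi$ of step at most $k-1$.
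\end{theorem}

\begin{theorem}[Leng]\label{thm:Leng}
Let $F(g(\mathbf n)\Gamma)$ be a nilcharacter of frequency $\xi\neq0$. Suppose that its average over a box with all sides $\gtrsim X^\eps$ has modulus $\gtrsim1$. Then $\xi$ is killed by a list $(\eta_j)$ for which every $\eta_j\circ g$ is smooth on the box.
\end{theorem}

Leng measures smoothness in the binomial basis. Multiplying his characters by a bounded factorial gives our version and leaves their kernels unchanged.

We also need the routine facts that the basic operations on nilmanifolds preserve control. See \cite[Lemma A.6 and Appendix B]{Leng} and \cite[Section 3]{LSS}, in particular \cite[Lemma 3.10]{LSS} for part (iv).

\begin{lemma}[Basic operations]\label{lem:basic}
Let $G/\Gamma$ be controlled of step $s\geq1$, and let $F\colon G/\Gamma\to\C$ have controlled Lipschitz norm.
\begin{enumerate}[label=\textnormal{(\roman*)}]
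\item A product of $O(1)$ controlled nilmanifolds is controlled, as are the Lipschitz constants of its projections.
\item Up to a uniform error $\rho$, a nilsequence $F(g(n)\Gamma)$ is a sum of $\lesssim1$ nilcharacters on $G/\Gamma$.
\item If $G_*$ is the common kernel of a list and $\sigma\in G$ is controlled, then $G_*/(G_*\cap\Gamma)$ is controlled, and $h\mapsto F(\sigma h\Gamma)$ has controlled Lipschitz norm on it.
\item The quotient of $G/\Gamma$ by $G^{(s)}$ is controlled. If $F$ is $G^{(s)}$-invariant, it descends to this quotient with controlled Lipschitz norm.
\item An element $h$ is controlled if and only if $\log h$ has controlled coordinates. For controlled $h,h'$ we have $d_G(h,h')\lesssim|\log h-\log h'|$.
\end{enumerate}
\end{lemma}

\section{Type I and Type \texorpdfstring{$I_2$}{I2} estimates}

We first prove the concatenation lemma, which will serve for all three types of sums.

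\begin{definition}[Rich families of paths]
A \emph{path} of length $N_\phi$ is a polynomial $\phi\in\Z[t]$ with $\phi([N_\phi])\subset I$. A family of paths of the same degree $d\in\{1,2\}$ is \emph{rich} if, for some $K\gtrsim X^\eps$, all the lengths are $\gtrsim K$ and the leading coefficients take $\gtrsim Y/K^d$ different values.
\end{definition}

\begin{lemma}[Concatenation]\label{lem:paths}
Let $P$ be a real polynomial. If $P\circ\phi$ is smooth on $[N_\phi]$ for every $\phi$ in a rich family, then $P$ is major on $I$.
\end{lemma}

\begin{proof}
By interpolation, $|\phi-x|\ll Y$ on $[0,N_\phi]$, so the leading coefficient $c$ of $\phi$ satisfies $c\lesssim Y/K^d$. We induct on the degree $j$ of $P$, constants being trivial. If $\alpha$ is the leading coefficient of $P$, that of $P\circ\phi$ is $\alpha c^j$, and so $\|\alpha c^j\|\lesssim K^{-dj}$. Lemma~\ref{lem:vin} gives a controlled $r$ with
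\[
 \|r\alpha\|\lesssim K^{-dj}(Y/K^d)^{-j}=Y^{-j}.
\]
Hence $P^*(n)=r\alpha(n-x)^j$ is smooth on $I$, and each $P^*\circ\phi$ is smooth on $[N_\phi]$. Now apply the induction hypothesis to $rP-P^*$.
\end{proof}

\begin{proposition}[Bias along paths]\label{prop:paths}
If $\psi$ is a nilcharacter and $|\E_{t\in[N_\phi]}\psi(\phi(t))|\gtrsim1$ for every $\phi$ in a rich family, then $\psi$ is reducible.
\end{proposition}

\begin{proof}
Keep one path for each leading coefficient. For each path, Theorem~\ref{thm:Leng} gives a list $(\eta_j)$ that kills $\xi$ and makes every $\eta_j\circ g\circ\phi$ smooth. There are $\lesssim1$ possible lists, so one of them serves for a rich subfamily. Apply Lemma~\ref{lem:paths} to each $\eta_j\circ g$.
\end{proof}

\subsection{The Type I case}

\begin{proposition}[Type I sums]\label{prop:I}
Let $1\leq A\ll X^\theta$, let $\alpha\lesssim1$ be supported on $a\asymp A$, and let $J$ be an interval. Any nilcharacter $\psi$ that correlates with $\alpha*\1_J$ is reducible.
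\end{proposition}

\begin{proof}
Put $K=Y/A\gg X^\eps$. The sum of $\psi(an)$ over $n\in J$ with $an\in I$ has $O(K)$ terms, so it has modulus $\gtrsim K$ for $\gtrsim A=Y/K$ values of $a$. These sums run along paths $t\mapsto a(n_a+t)$, and Proposition~\ref{prop:paths} applies.
\end{proof}

\subsection{The Type \texorpdfstring{$I_2$}{I2} case}

\begin{proposition}[Type $I_2$ sums]\label{prop:I2}
Let $M\leq N<X^{1-\theta}$ and $MN>X^\theta$. Let $J\subset[M,2M)$ and $J'\subset[N,2N)$ be intervals, and let $\alpha\lesssim1$. Any nilcharacter $\psi$ that correlates with $\alpha*\1_J*\1_{J'}$ is reducible.
\end{proposition}

\begin{proof}
\emph{Dissection.} Set
\[
 A=\frac X{MN},\qquad Q=\Bigl(\frac MN\Bigr)^{1/2}U^{1/4},\qquad B=\frac{QN}M,\qquad K=\frac{QN}U.
\]
Then $QB=U^{1/2}$, $M/Q=KU^{1/2}$ and $AQBK^2=Y$. The hypotheses give $Q^4\gg X^{5\theta-3-\eps}$ and $K^4\gg X^{5\theta-3}$, so $Q,K\geq X^\eps$.

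The Farey dissection of order $Q$ partitions $\R$ into arcs indexed by the reduced fractions $b/q$ with $q\leq Q$, each arc lying within $1/(qQ)$ of its fraction. Let $\Omega=\Omega(a,q,b)$ be the set of $(m,n)\in J\times J'$ such that $amn\in I$ and $n/m$ lies in the arc of $b/q$. Write $\delta=q/Q$. If $\Omega$ is nonempty, then $a\asymp A$, $b\asymp\delta B$ and $qb\asymp\delta^2U^{1/2}$.

On $\Omega$, the integers $u=qn-bm$ and $v=qn+bm$ satisfy
\[
 |u|\leq m/Q\ll KU^{1/2},\qquad v\asymp\delta KU,\qquad v^2=u^2+4qb\,mn,
\]
and $mn$ varies by $O(Y/A)=O(K^2U^{1/2})$. Any two points of $\Omega$ therefore obey
\begin{equation}\label{eq:uv}
 |v-v'|\ll\frac{|u-u'|}{\delta U^{1/2}}+\delta K.
\end{equation}
Points with the same $v$ differ by a multiple of $(q,-b)$, so their values of $u$ are at least $2qb$ apart.

\emph{Small denominators.} Cover the range of $u$ by $O(K/\delta^2)$ intervals of length $qb$. Within each of them a point is determined by $v$, which takes $O(1+\delta K)$ values by \eqref{eq:uv}. Thus $|\Omega|\ll K/\delta^2+K^2/\delta$. For each $q$ there are $O(\delta AB)$ pairs $(a,b)$, so the sets with $q\leq\rho Q$ have total size
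\[
 \ll AB\sum_{q\leq\rho Q}\Bigl(\frac{KQ}q+K^2\Bigr)\ll\Bigl(\frac{\cL}K+\rho\Bigr)Y\ll\rho Y.
\]
We discard them.

\emph{Paths.} There remain $O(AQB)$ triples $(a,q,b)$, all with $\delta\gtrsim1$. By \eqref{eq:uv}, each $\Omega$ meets $O(K/\delta)\lesssim K$ lines $v=\mathrm{const}$. It meets each line in $O(K/\delta^2)\lesssim K$ points. These form at most two runs of consecutive lattice points, since the condition $amn\in I$ is quadratic along the line and the other conditions are linear.

Because $AQBK^2=Y$, there are $\gtrsim AQB$ triples that have a run on which the sum of $\psi(amn)$ has modulus $\gtrsim K$. Such a run gives a path
\[
 \phi(t)=a(m_0+tq)(n_0-tb)
\]
of length $\gtrsim K$ and leading coefficient $-aqb$. An integer $c\ll AQB$ equals $aqb$ for at most $\tau(c)^2$ triples. By Cauchy--Schwarz and \eqref{eq:shiu}, the leading coefficients take $\gtrsim AQB=Y/K^2$ values. Proposition~\ref{prop:paths} completes the proof.
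\end{proof}

\section{A Type II inverse theorem}

The abelian and non-abelian cases both follow from one four-variable average.

\begin{proposition}[Type II sums]\label{prop:II}
Let $A,B\gg X^{1-\theta}$ with $AB\asymp X$. Let $\alpha,\alpha'\lesssim1$ be supported on $a\asymp A$ and $b\asymp B$ respectively, and suppose that $\alpha*\alpha'$ correlates with a nilcharacter $\psi$ of step $s$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $s\geq2$, then $\psi$ is reducible.
\item If $\psi=\e(P)$, then $P=P_0/r+P_1$, where $P_0\in\Z[y]$, the integer $r\geq1$ is controlled, and for some real $T$ with $|T|\leq X^{O(1)}$ we have
\begin{equation}\label{eq:arch}
 P_1'(y)-\frac T{2\pi y}\lesssim\frac1Y\qquad\text{for }x\leq y\leq x+Y.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Removing the coefficients.} Tile the $(a,b)$-plane by rectangles $J\times J'$ with $|J|=\lceil\rho Y/B\rceil$ and $|J'|=\lceil\rho Y/A\rceil$. Both sides are $\gtrsim X^\eps$, and $ab$ varies by $O(\rho Y)$ on any rectangle meeting the support of the sum. So the rectangles on which the condition $ab\in I$ holds only in part contain $O(\rho Y)$ points in all, and we discard them. It follows that there are rectangles, containing $\gtrsim Y$ points in total, on which $ab\in I$ throughout and $|\E_{a,b}\alpha(a)\alpha'(b)\psi(ab)|\gtrsim1$. On each of these, two applications of Cauchy--Schwarz give
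\begin{equation}\label{eq:corner}
 \E_{a,a'\in J}\E_{b,b'\in J'}\psi(ab)\overline{\psi(a'b)\psi(ab')}\psi(a'b')\gtrsim1.
\end{equation}
Each $a$ lies in $O(Y/A)$ pairs with $ab\in I$, and each $b$ in $O(Y/B)$. Hence any proportion $\gtrsim1$ of these rectangles involves $\gtrsim A$ values of $a$ and $\gtrsim B$ values of $b$.

\emph{The non-abelian case.} By Lemma~\ref{lem:basic}(i), the function averaged in \eqref{eq:corner} is a nilcharacter on $G^4/\Gamma^4$ of frequency $\Xi=(\xi,-\xi,-\xi,\xi)$. Theorem~\ref{thm:Leng} gives a list of characters $\lambda=(\lambda_1,\ldots,\lambda_4)$ that kills $\Xi$ and makes every polynomial
\[
 \lambda_1(g(ab))+\lambda_2(g(a'b))+\lambda_3(g(ab'))+\lambda_4(g(a'b'))
\]
smooth on $J^2\times J'^2$. After pigeonholing, the list is the same for all our rectangles.

Fix $a'=a$ and $b'$. We see that $b\mapsto(\lambda_1+\lambda_2)(g(ab))$ is smooth on $J'$. The maps $b\mapsto ab$, translated to start at $1$, form a rich family with $K=Y/A$. By Lemma~\ref{lem:paths}, $(\lambda_1+\lambda_2)\circ g$ is major on $I$. By symmetry, so is $(\lambda_1+\lambda_3)\circ g$.

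It remains to check that these characters kill $\xi$. If $h_1,\ldots,h_s$ lie in their common kernel, then every $\lambda$ annihilates $(h_1,h_1,1,1)$ and each $(h_i,1,h_i,1)$. Moreover,
\[
 \bigl[(h_1,h_1,1,1),(h_2,1,h_2,1),\ldots,(h_s,1,h_s,1)\bigr]=([h_1,\ldots,h_s],1,1,1).
\]
Applying $\Xi$ gives $\xi([h_1,\ldots,h_s])=0$.

\emph{The abelian case.} It suffices to prove (ii) with $P$ replaced by $rP-P_0$, for any controlled integer $r\geq1$ and any $P_0\in\Z[y]$. Apply Theorem~\ref{thm:Leng} on $\R/\Z$ to \eqref{eq:corner} and pigeonhole. After one such replacement,
\[
 P(ab)-P(a'b)-P(ab')+P(a'b')
\]
is smooth on $J^2\times J'^2$ for all our rectangles, and further replacements preserve this. Put $R(y)=yP'(y)$. The operator $\partial_a\partial_b^j/j!$ preserves integer coefficients, and for $j\geq1$ it sends the displayed polynomial to $a^{j-1}R^{(j)}(ab)/j!$. So for $\gtrsim A$ values of $a$ there is $b$ with $ab\in I$ and
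\begin{equation}\label{eq:mixed}
 \bigl\|a^{j-1}R^{(j)}(ab)/j!\bigr\|\lesssim\frac BY\Bigl(\frac AY\Bigr)^j\asymp A^{j-1}UY^{-j}\qquad(j\geq1).
\end{equation}
The right-hand side is $O(X^{-\eps})$.

For $j=\deg P,\ldots,1$ in turn, we now arrange that
\begin{equation}\label{eq:R}
 R^{(j)}(x)\lesssim UY^{-j}.
\end{equation}
Suppose this holds for all larger indices. By Taylor's formula, \eqref{eq:mixed} then remains true with $R^{(j)}(x)$ in place of $R^{(j)}(ab)$. Lemma~\ref{lem:vin} gives a controlled $r$ and an integer $m$ with $rR^{(j)}(x)/j!-m\lesssim UY^{-j}$. Replacing $P$ by $jrP-my^j$ changes $R$ to $j(rR-my^j)$, which satisfies \eqref{eq:R} for $j$ and for all larger indices.

At the end, $R(y)-R(x)\lesssim U$ on $[x,x+Y]$. This is \eqref{eq:arch} with $P_1=P$ and $T=2\pi R(x)$. Finally, expanding $R(0)=0$ about $x$ and using \eqref{eq:R} shows that $|T|\leq X^{O(1)}$.
\end{proof}

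\section{Model functions and decomposition}

This section contains the arithmetic part of the proof. We compare the models, show that a nilcharacter correlating with $\Lambda$ or $\Lambda_z$ is reducible, and estimate the major arcs.

\subsection{The model functions}
We use the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} at level $X^{1/5}$. It provides weights $|\lambda_d^\pm|\leq1$, supported on $d\mid\cP(z)$ with $d\leq X^{1/5}$, such that
\[
 \sum_{d\mid n}\lambda_d^-\leq\1_{(n,\cP(z))=1}\leq\sum_{d\mid n}\lambda_d^+,\qquad
 \sum_d\lambda_d^\pm\kappa(d)=\bigl(1+O(e^{-\cL^{9/10}/5})\bigr)\prod_{p\leq z}(1-\kappa(p))
\]
for every multiplicative $\kappa$ with $0\leq\kappa(p)\ll1/p$ and $1-\kappa(p)\gg1$. Taking $\kappa(d)=1/d$, we obtain a function $\lambda\ll\cL$ supported on $[1,X^{1/5}]$ with
\begin{equation}\label{eq:modelI}
 \sum_{n\in I}|\Lambda_z(n)-(\lambda*1)(n)|\ll Y\exp(-\cL^{4/5}).
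\end{equation}
Moreover, let $J\subset I$ be an interval, and let $\chi_1$ be a character whose modulus is at most $z^2$ and has no prime factor above $z$. Then
\begin{equation}\label{eq:modelchar}
 \sum_{n\in J}\Lambda_z(n)\chi_1(n)=|J|\1_{\chi_1\text{ principal}}+O\bigl(Y\exp(-\cL^{4/5})\bigr).
\end{equation}
For principal $\chi_1$ this is the fundamental lemma again. Otherwise it follows from \eqref{eq:modelI}, since sums of $\chi_1$ over intervals are bounded by $z^2$.

\begin{lemma}[Comparison of models]\label{lem:models}
Let $X^{3/5}\leq H\leq X$ and $2\leq w\leq z$. Then
\[
 \|\wL_z-\wL_w\|_{U^k(X,X+H]}\ll w^{-a_k}.
\]
If there is an exceptional pair of level $z$ and conductor $q$, then $\|\wL_z-\Lambda_z\|_{U^k(X,X+H]}\ll q^{-a_k}$.
\end{lemma}

\begin{proof}
Let $\chi$ be any real primitive character of conductor $q\leq w$, allowing $q=1$. Choose $y_\omega\in\{w,z\}$ for each $\omega\in\{0,1\}^k$, and let $S$ be the average of $\prod_\omega(\chi\Lambda_{y_\omega})(n+\omega\cdot\mathbf h)$ over the cubes in $(X,X+H]$.

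The cubes are the lattice points of a convex body of diameter $O(H)$ and volume $\asymp H^{k+1}$. So each residue class modulo $m\leq H$ contains a proportion $m^{-k-1}(1+O(m/H))$ of them. Fix a class modulo $q$. For each $p\leq z$ with $p\nmid q$, sift out the cubes for which $p\mid n+\omega\cdot\mathbf h$ for some $\omega$ with $y_\omega\geq p$. This removes a proportion at most $2^k/p$ of the classes modulo $p$, and never the class $(1,\mathbf0)$. The remainder terms have relative size $O(qX^{2/5}/H)$ in total, so the fundamental lemma gives
\[
 S=\Bigl(\frac q{\varphi(q)}\Bigr)^{2^k}\mathfrak c_q\prod_{p\leq z,\ p\nmid q}\mathfrak s_p+O\bigl(\exp(-\cL^{4/5})\bigr),
\]
where
\[
 \mathfrak c_q=\E_{n,\mathbf h\bmod q}\prod_\omega\chi(n+\omega\cdot\mathbf h),\qquad
 \mathfrak s_p=\E_{n,\mathbf h\bmod p}\prod_{\omega:\,y_\omega\geq p}\frac{\1_{p\,\nmid\,n+\omega\cdot\mathbf h}}{1-1/p}.
\]
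The forms $n+\omega\cdot\mathbf h$ are pairwise independent modulo $p$, so $\mathfrak s_p=1+O(p^{-2})$. For $p\leq w$, this factor does not depend on the $y_\omega$.

The average $\mathfrak c_q$ factors over the prime powers in $q$, and $q$ is an odd squarefree number times $1$, $4$ or $8$. The factor at an odd prime $p$ is $O(p^{-1/2})$ by Weil's bound \cite[Chapter 11]{IK}, since the shifts $\omega\cdot\mathbf h$ are distinct for all but a proportion $O(1/p)$ of $\mathbf h$. Hence $\mathfrak c_q\ll q^{-1/3}$. Altogether, $S=S_0+O(1/w)$, where $S_0\ll q^{-1/4}$ does not depend on the $y_\omega$.

When we expand the Gowers norm of $\chi(\Lambda_z-\Lambda_w)$, the terms $S_0$ cancel. This gives the first of the following bounds, and the case $w=z$ gives the second:
\begin{equation}\label{eq:twisted}
 \|\chi(\Lambda_z-\Lambda_w)\|_{U^k}\ll w^{-2^{-k}}\quad(q\leq w),\qquad
 \|\chi\Lambda_z\|_{U^k}\ll q^{-a_k}\quad(q\leq z).
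\end{equation}
Both survive multiplication by $n^{\beta-1}$ for bounded $\beta\leq1$. Indeed, extend $y^{\beta-1}$ from $[1,2]$ to a smooth compactly supported function and apply Fourier inversion. This writes $n^{\beta-1}$ on $[X,2X]$ as an integral of linear phases of total mass $O(1)$, and linear phases preserve the $U^k$ norm.

The second claim of the lemma follows, as does the first when the two levels have the same exceptional pair or have none. Otherwise we use \eqref{eq:twisted} with $\chi=1$ and bound each correction term separately. A pair of level $z$ that is not of level $w$ has $q>w$, so \eqref{eq:twisted} suffices. A pair of level $w$ that is not of level $z$ has $\beta<1-c_0/\log z$, so its correction term is $O(\cL\exp(-c_0\cL^{9/10}))=O(1/w)$ pointwise.
\end{proof}

\subsection{Dirichlet polynomials}
The mean value theorem and Huxley's large value theorem \cite[Theorem 9.4 and Corollary 9.9]{IK} state the following. If $E=\sum_{n\leq N}|b_n|^2$, then the set of $t$ in an interval of length $U$ for which $|\sum_{n\leq N}b_nn^{it}|\geq W$ has measure
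\begin{equation}\label{eq:huxley}
 \ll\bigl(ENW^{-2}+U\min\{EW^{-2},E^3NW^{-6}\}\bigr)\log^6(2NU).
\end{equation}

\begin{lemma}[Large values of one factor]\label{lem:large-values}
Let $X^{\eps/12}\leq M\leq X^{1-\theta}$, and let $D(t)=M^{-1}\sum_{M\leq n<2M}b_nn^{it}$ with $|b_n|\leq1$. For $v\geq0$, the set of $t$ in any interval of length $U$ for which $|D(t)|\geq M^{-v}$ has measure $\lesssim U^{v/(1-\theta)}$.
\end{lemma}

\begin{proof}
Let $N=M^j$, with $j$ a bounded positive integer. Then $D^j$ has length $O(N)$ and $E\lesssim1/N$, so \eqref{eq:huxley} bounds the measure by
\begin{equation}\label{eq:power}
 \lesssim N^{2v}+U\min\{N^{2v-1},N^{6v-2}\}.
\end{equation}
Now use $\theta=5/8$, so that the claimed bound is $U^{8v/3}$. This is trivial for $v\geq3/8$. Since $M\leq U^{4/3}$, we can choose $j$ with $U^{2/3}\leq N\leq U^{4/3}$. Bounding the minimum by the geometric mean, we find for $v<3/8$ that \eqref{eq:power} is at most $N^{2v}+UN^{4v-3/2}\leq2U^{8v/3}$.
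\end{proof}

Let $\chi_1$ be a character of modulus at most $z$. By the classical zero-free region \cite[Chapter 11]{MV} and that of Vinogradov and Korobov \cite[Theorem 1.1]{Khale}, the only possible zero of $L(s,\chi_1)$ in
\begin{equation}\label{eq:VK}
 \operatorname{Re}s\geq1-2\cL^{-7/10},\qquad|\operatorname{Im}s|\leq X^{O(1)}
\end{equation}
is the exceptional zero of level $z$. The bound for the Hurwitz zeta function in \cite[Theorem 1]{Ford} gives $L(s,\chi_1)\ll\cL$ in this region when $|\operatorname{Im}s|\geq3$. The Borel--Carath\'eodory theorem then yields the standard estimate
\begin{equation}\label{eq:Lbound}
 L(s,\chi_1)^{\pm1}\ll\cL^{O(1)}\qquad\text{for }\operatorname{Re}s\geq1-\cL^{-7/10},\quad4\leq|\operatorname{Im}s|\leq X^{O(1)}.
\end{equation}

\begin{lemma}[Excluding high frequencies]\label{lem:high}
Let $N_1,\ldots,N_{12}\leq X^{1-\theta}$ be positive integers with product $\asymp X$. Let $f=f_1*\cdots*f_{12}$, where $f_i$ is the restriction of $1$ or $\mu$ to an arithmetic progression of controlled modulus in $[N_i,2N_i)$. If $|T|\leq X^{O(1)}$ and $|\sum_{n\in J}f(n)n^{iT}|\gtrsim Y$ for some interval $J\subset I$, then $T\lesssim U$.
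\end{lemma}

\begin{proof}
Put $D_i(t)=N_i^{-1}\sum_nf_i(n)n^{it}$, so that $|D_i|\leq1$, and let $V=U/\rho$. For $J=(y_1,y_2]$, the truncated Perron formula reads
\[
 \1_J(n)=\frac1{2\pi}\int_{-V}^V\frac{y_1^{-it}-y_2^{-it}}{it}\,n^{it}\,dt
 +O\Bigl(\sum_{j=1}^2\min\Bigl\{1,\frac1{V|\log(n/y_j)|}\Bigr\}\Bigr).
\]
The kernel is $O(1/U)$. By \eqref{eq:shiu} on intervals of length $X/V$, the error term contributes $\lesssim X/V=\rho Y$ to our sum. Hence
\begin{equation}\label{eq:integral}
 \int_{T-V}^{T+V}|D_1(t)\cdots D_{12}(t)|\,dt\gtrsim1.
\end{equation}
Suppose that $|T|>2V$, so that $|t|\geq U$ in this integral. Call $i$ \emph{long} if $N_i\geq X^{\eps/12}$. The product of the long $N_i$ is at least $X^{1-\eps}$.

We first bound $D_i(t)$ pointwise for long $i$. If $f_i$ is supported on $n\equiv b\pmod r$, write $n=hn'$ with $h=(b,r)$. Detect the class of $n'$ modulo $r/h$ by characters, and note that $\mu(hn')=\mu(h)\mu(n')\1_{(n',h)=1}$. We are left with sums of the coefficients of $L(s-it,\chi_1)^{\pm1}$ over an interval at height $N_i/h\geq X^{\eps/13}$, where the modulus of $\chi_1$ divides $r$. Apply Perron's formula truncated at $U/2$, and move the contour to $\operatorname{Re}s=1-\cL^{-7/10}$. By \eqref{eq:Lbound},
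\[
 |D_i(t)|\leq\cL^{O(1)}\exp(-\eps\cL^{3/10}/13)\leq\exp(-\cL^{1/4}).
\]

Let $v(t)$ be the largest $v\leq\infty$ such that $|D_i(t)|\leq N_i^{-v}$ for all long $i$. We have just shown that $v(t)\geq\cL^{-3/4}$. The integrand in \eqref{eq:integral} is at most $X^{-(1-\eps)v(t)}$. If $v(t)\leq v$, then $|D_i(t)|\geq N_i^{-v}$ for some long $i$. By Lemma~\ref{lem:large-values}, this happens on a set of measure $\lesssim U^{v/(1-\theta)}\leq X^{(1-2\eps)v}$. Splitting the values of $v(t)$ into intervals of length $1/\cL$, we conclude that the integral is
\[
 \lesssim X^{-\eps\cL^{-3/4}}=\exp(-\eps\cL^{1/4}).
\]
This contradicts \eqref{eq:integral}, so $|T|\leq2V$.
\end{proof}

\subsection{Arithmetic decomposition}

\begin{proposition}[Correlation implies reducibility]\label{prop:reducible}
Any nilcharacter $\psi$ that correlates with $\Lambda$ or with $\Lambda_z$ is reducible.
\end{proposition}

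\begin{proof}
For $\Lambda_z$, use \eqref{eq:modelI}, split $\lambda$ dyadically, and apply Proposition~\ref{prop:I}. For $\Lambda$ we use Heath-Brown's identity~\cite{HB}: if $n\leq2X$, then
\[
 \Lambda(n)=\sum_{j=1}^6(-1)^{j-1}\binom6j\sum_{\substack{n=n_1\cdots n_{2j}\\ n_{j+1},\ldots,n_{2j}\leq(2X)^{1/6}}}(\log n_1)\,\mu(n_{j+1})\cdots\mu(n_{2j}).
\]
Write $\log n_1=\int_1^{2X}\1_{n_1>u}\,du/u$, split all variables dyadically, and pad with factors supported on $\{1\}$. We find that $\psi$ correlates with some $f=f_1*\cdots*f_{12}$, where $f_i$ is the restriction of $1$ or $\mu$ to an interval in $[N_i,2N_i)$ and $\prod_iN_i\asymp X$. We order the factors so that $N_1\geq\cdots\geq N_{12}$. If $N_i\geq X^{1/5}$, then $f_i$ is an indicator function.

Whenever we group the factors as $f=\alpha*\alpha'$, we may delete the values of $\alpha$ and $\alpha'$ that exceed $1/\rho$ in modulus. By \eqref{eq:shiu}, this changes the correlation by $\lesssim\rho\sum_{n\in I}\tau(n)^{O(1)}\lesssim\rho Y$. So the hypotheses on the size of the coefficients in Propositions~\ref{prop:I}, \ref{prop:I2} and~\ref{prop:II} can be met.

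If $N_1\geq X^{1-\theta}$, apply Proposition~\ref{prop:I}. If $N_1<X^{1-\theta}$ and $N_1N_2>X^\theta$, then $N_2>X^{2\theta-1}>X^{1/5}$, and Proposition~\ref{prop:I2} applies.

In the remaining case, some product $A=N_1\cdots N_j$ lies in $[X^{1-\theta},X^\theta]$. Indeed, if $j=2$ fails then $N_1N_2<X^{1-\theta}$. In that event $N_i\leq X^{(1-\theta)/2}\leq X^{2\theta-1}$ for all $i\geq2$, so the partial products cannot jump over the range. Proposition~\ref{prop:II}(i) now finishes the proof unless $\psi=\e(P)$.

For $\psi=\e(P)$, take $P=P_0/r+P_1$ and $T$ from Proposition~\ref{prop:II}(ii). Return to the untruncated $f$ and restrict each of its twelve variables to a class modulo $r$, chosen so as to retain the correlation. This makes $\e(P_0(n)/r)$ constant. By \eqref{eq:arch}, the function $\e(P_1(y))y^{-iT}$ has derivative $\lesssim1/Y$, so it can be removed by partial summation. Lemma~\ref{lem:high} gives $T\lesssim U$. Then $P_1'\lesssim1/Y$ by \eqref{eq:arch}, and so $P$ is major on $I$.
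\end{proof}

\subsection{Major arcs}

\begin{lemma}[Character sums]\label{lem:major}
Let $J\subset I$ be an interval and let $\chi_1$ be a character modulo $r\leq z$. Then
\[
 \sum_{n\in J}(\Lambda-\wL_z)(n)\chi_1(n)\ll Y\exp(-\cL^{1/4}).
\]
The same holds with $\Lambda_z$ in place of $\wL_z$ if $r$ is smaller than the exceptional conductor of level $z$.
\end{lemma}

\begin{proof}
Apply the explicit formula \cite[Section 5.9]{IK} truncated at $T=X^{2/5-\eps}$. Its error $O(X\cL^2/T)$ is acceptable, and a zero of real part $\sigma$ contributes $O(YX^{\sigma-1})$. By Montgomery's density theorem \cite[Theorem 12.1]{Mont}, the number of nontrivial zeros with real part at least $\sigma$ and height at most $T$ is
\[
 \ll(rT)^{5(1-\sigma)/2}\cL^{14}\leq X^{(1-2\eps)(1-\sigma)}\cL^{14}.
\]
In view of \eqref{eq:VK}, the non-exceptional zeros contribute $O(Y\cL^{15}\exp(-\eps\cL^{3/10}))$. Let $(\beta,\chi)$ be the exceptional pair, if there is one. Its zero occurs exactly when $\chi\chi_1$ is principal, and $y^{\beta-1}=x^{\beta-1}+O(1/U)$ on $[x,x+Y]$. Thus
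\[
 \sum_{n\in J}\Lambda(n)\chi_1(n)=|J|\bigl(\1_{\chi_1\text{ principal}}-x^{\beta-1}\1_{\chi\chi_1\text{ principal}}\bigr)+O\bigl(Y\exp(-\cL^{1/4})\bigr).
\]
By \eqref{eq:modelchar}, the same formula holds for $\wL_z$, and its first main term comes from $\Lambda_z$. The second main term vanishes if $r$ is smaller than the conductor of $\chi$.
\end{proof}

\section{Step descent and proofs of the main results}

\begin{lemma}[Step descent]\label{lem:descent}
Suppose that $f\lesssim1$ correlates with a reducible nilcharacter $\psi$ of step $s\geq2$. Then $f$ correlates with a nilsequence of step at most $s-1$.
\end{lemma}

\begin{proof}
Let $\eta_1,\ldots,\eta_m$ be the list given by reducibility, and let $G_*$ be its common kernel. We may assume that the $\eta_j$ are linearly independent. Cramer's rule, applied in Mal'cev coordinates, gives a controlled integer $\Delta\geq1$ and controlled elements $\gamma_1,\ldots,\gamma_m\in\Gamma$ with $\eta_i(\gamma_j)=\Delta\1_{i=j}$. Each $\eta_j\circ g/\Delta$ is major on $I$. Hence, for a common controlled $r$, it is the sum of an element of $r^{-1}\Z[y]$ and a polynomial that is $\lesssim1$ on $[x,x+Y]$.

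Partition $I$ into progressions of modulus $r$ and diameter $\asymp\rho Y$. Choose one of them, $\cQ$, with $|\E_{n\in\cQ}f(n)\psi(n)|\geq|\E_{n\in I}f(n)\psi(n)|$, and fix $n_0\in\cQ$. Elements of $r^{-1}\Z[y]$ are constant modulo $1$ on $\cQ$. So we can write
\[
 \eta_j\circ g=\Delta(u_j+v_j),
\]
with polynomials $u_j\lesssim1$ on $[x,x+Y]$ and $v_j$ integer-valued on $\cQ$. Define
\[
 \sigma(n)=\exp\Bigl(\sum_ju_j(n)\log\gamma_j\Bigr),\qquad
 \gamma(n)=\prod_j\gamma_j^{v_j(n)},\qquad g_*=\sigma^{-1}g\gamma^{-1}.
\]
The map $g_*$ is polynomial, with degree bounded independently of $m$ because brackets of length greater than $s$ vanish. It takes values in $G_*$, since $\eta_j\circ g_*=0$ for all $j$.

For $n\in\cQ$ we have $\gamma(n)\in\Gamma$, and $d_G(\sigma(n),\sigma(n_0))\lesssim\rho$ by Lemma~\ref{lem:basic}(v). By right invariance, $\psi(n)$ differs on $\cQ$ by $\lesssim\rho$ from
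\[
 \psi_*(n)=F(\sigma(n_0)g_*(n)\Gamma).
\]
So $f\1_{\cQ}$ correlates with $\psi_*$. The group $G_*^{(s)}$ is central in $G$ and is generated by commutators $[h_1,\ldots,h_s]$ with $h_i\in G_*$, on which $\xi$ vanishes. Therefore $h\mapsto F(\sigma(n_0)h\Gamma)$ is $G_*^{(s)}$-invariant. By Lemma~\ref{lem:basic}(iii) and (iv), $\psi_*$ is a nilsequence of step at most $s-1$.

Finally, the Fourier transform of $\1_{\cQ}$ has $L^1$ norm $O(\cL)$, so $f$ correlates with $\e(\alpha n)\psi_*(n)$ for some $\alpha$. As $s\geq2$, this is again a nilsequence of step at most $s-1$, by Lemma~\ref{lem:basic}(i).
\end{proof}

\begin{proposition}[Uniformity at level $z$]\label{prop:z}
Let $X^{\theta+\eps}\leq H\leq X$, and let $\ell$ satisfy \eqref{eq:ell}. Suppose that the exceptional conductor $q$ of level $z$, if it exists, does not lie in $(e^\ell,\exp(\ell^{C_0})]$. Then
\[
 \|\Lambda-\wL_z\|_{U^k(X,X+H]}\ll e^{-a_k\ell}.
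\]
\end{proposition}

\begin{proof}
Put $f=\Lambda-\wL_z$ if $q$ exists and $q\leq e^\ell$, and $f=\Lambda-\Lambda_z$ otherwise. By Lemma~\ref{lem:models}, it suffices to show that $\|f\|_{U^k(X,X+H]}<e^{-\ell}$. Suppose not. Apply Theorem~\ref{thm:LSS}, and then cut $(X,X+H]$ into intervals of the form \eqref{eq:I}. On one such interval $I$, the function $f$ correlates with a nilsequence of step at most $k-1$.

We claim that every nilcharacter $\psi$ correlating with $f$ is reducible. This follows from Proposition~\ref{prop:reducible} unless $q\leq e^\ell$ and $\psi$ correlates with $\Lambda_z(n)\chi(n)n^{\beta-1}$. In that case, replace $n^{\beta-1}$ by $x^{\beta-1}$ and expand $\chi$ in additive characters. Then $\Lambda_z$ correlates with $\e(bn/q)\psi(n)$ for some integer $b$. This is the nilcharacter obtained on replacing $g(n)$ by $\exp(bnZ/q)g(n)$, where $Z\in\log G^{(s)}$ and $\xi(\exp Z)=1$, so it is reducible by Proposition~\ref{prop:reducible}. For $s\geq2$ the replacement changes no $\eta\circ g$. For $\psi=\e(P)$ it adds the major polynomial $bn/q$ to $P$. In both cases $\psi$ is reducible, as claimed.

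We can therefore apply Lemma~\ref{lem:basic}(ii) and Lemma~\ref{lem:descent} alternately, at most $k$ times, until $f$ correlates with a polynomial phase $\e(P)$. By the claim, $P$ is major on $I$. Splitting into residue classes and summing by parts, we obtain a controlled $r$, a class $b\bmod r$ and an interval $J\subset I$ with
\[
 \Bigl|\sum_{n\in J,\ n\equiv b\ (\mathrm{mod}\ r)}f(n)\Bigr|\gtrsim Y.
\]
The class is reduced, since otherwise the model vanishes on it and $\Lambda$ contributes $O(\cL^2)$. So $|\sum_{n\in J}f(n)\chi_1(n)|\gtrsim Y$ for some character $\chi_1$ modulo $r$. If $q$ exists and exceeds $e^\ell$, then $q>\exp(\ell^{C_0})\geq r$. Hence Lemma~\ref{lem:major} applies to $f$ in every case, and gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The theorem is trivial for bounded $X$. Put $\ell_1=\cL^{1/(10C_0^2)}$ and $\ell_2=\ell_1^{C_0}$. Both satisfy \eqref{eq:ell}, and the two ranges $(e^{\ell_i},\exp(\ell_i^{C_0})]$ are disjoint. Proposition~\ref{prop:z} therefore applies with at least one of them. Together with Lemma~\ref{lem:models}, it gives
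\[
 \|\Lambda-\wL_w\|_{U^k(X,X+H]}\ll w^{-a_k}+e^{-a_k\ell_1},
\]
which implies \eqref{eq:main} with $c=1/(20C_0^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:35}]
It suffices to prove Lemma~\ref{lem:large-values} for each fixed $\theta\in(3/5,5/8]$, as nothing else depends on the value of $\theta$. Note that $1/(1-\theta)>5/2$, so we may assume $v<2/5$. Since $M\leq U^{5/4}$, we can choose $N=M^j$ in $[U^{5/8},U^{5/4}]$, and then $N^{2v}\leq U^{5v/2}$.

If $v\leq1/5$, then $UN^{6v-2}\leq U^{15v/4-1/4}\leq U^{5v/2}$. If $v>1/5$ and $N\geq U^{5/6}$, then $UN^{2v-1}\leq U^{5v/3+1/6}\leq U^{5v/2}$. In these two cases \eqref{eq:power} is enough.

Otherwise, split $D^j$ into $j$ dyadic pieces and use the divisor bound on its coefficients. The estimate of Guth and Maynard \cite[Theorem 1.1]{GM} bounds the measure by
\[
 U^{o(1)}\bigl(N^{2v}+N^{4v-2/5}+UN^{4v-8/5}\bigr).
\]
For $U^{5/8}\leq N\leq U^{5/6}$ and $1/5<v<2/5$, each term in the bracket is at most $U^{5v/2}$. The factor $U^{o(1)}$ is absorbed because $v>1/5$ and $1/(1-\theta)>5/2$.
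\end{proof}

\end{document}
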